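\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{mconstruction}[lemma]{Main Construction}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newenvironment{proof}{{\bf Proof.}}{$\blacksquare$ \vspace{2mm}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Minimal classes on abelian varieties and binary determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the primes at which the integral Hodge conjecture fails for a very general principally polarised abelian variety of dimension $g$. The least algebraic multiple of the minimal curve class divides $(g-1)!$, and Engel--Schreieder proved that it is divisible by all primes up to $g/2$. We show that it is divisible by all primes up to $g-O(\log g/\log\log g)$. Consequently, for a set of dimensions of density one, its prime factors are exactly the primes less than $g$. An analogous result holds in every codimension. The proof turns determinants of matrices with entries $0$ and $1$ into obstructions for the Mumford degeneration of a complete graph.
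\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{minimal classes} of a complex principally polarised abelian variety $(X,\Theta)$ of dimension $g$ are the integral Hodge classes
$$\theta_k=\frac{[\Theta]^k}{k!}\in H^{2k}(X,\Z).$$
If $X$ is very general, $\theta_k$ generates the group of integral Hodge classes of degree $2k$. The algebraic ones form a subgroup, whose index we denote by $m_k(g)$. It divides $k!$. For curves we write $N_g=m_{g-1}(g)$.

The question whether the minimal curve class is algebraic appears in the 1977 article of Barton--Clemens \cite{BC}, and Voisin \cite{Voisin} related it to stable rationality. It was answered by Engel--de Gaay Fortman--Schreieder \cite{EGFS}, who proved that $N_g$ is even for $g\geq 4$. By \cite{EGFS,A6} one has $N_4=N_5=2$ and $N_6=6$. This leaves the problem of finding the primes at which the integral Hodge conjecture fails in higher dimension, that is, the prime factors of $m_k(g)$. Engel--Schreieder \cite{ES} showed that all primes $p\leq (k+1)/2$ occur, which is about half of the candidates $p\leq k$. For curves their bound is sharp in all dimensions $g\leq 6$. We show that in general the other half occurs as well, with the possible exception of the primes in a very short interval.

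Our argument uses the obstruction of \cite{EGFS}, which comes from Mumford's degenerating abelian varieties \cite{Mumford} attached to graphs. To apply it, one has to exhibit suitable functions on the cochains of a graph. We obtain them from \emph{binary matrices}, by which we mean square matrices with entries in $\{0,1\}$.

\begin{mconstruction}[Test systems from binary matrices]\label{construction}
Let $p$ be a prime, and let $A$ be a binary matrix of size $\nu$ whose determinant is divisible by $p$ but not by $p^2$. Let $K=(V,E)$ be the complete graph on $p+\nu$ vertices. We attach to $A$ functions
$$h_v\colon \Z^E\to\F_p\qquad (v\in V),$$
such that $h_v-h_{v'}$ is independent of the coordinate of the edge joining $v$ and $v'$. Each $h_v$ changes by a constant under translation by an element of $p\Z^E$, and by a constant $M_{vu}$ under translation by the coboundary of a vertex $u$. The matrix $(M_{vu})$ has nonzero trace.
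\end{mconstruction}

The number of vertices is thus controlled by the size of a binary matrix with determinant $\pm p$, and this can be far smaller than $p$. For a positive integer $k$, let $t(k)$ be the least power of two $t$ with $t^t>k$. One has
$$t(k)\leq (2+o(1))\frac{\log k}{\log\log k}.$$

\begin{theorem}[Main theorem]\label{main}
Let $1\leq k<g$, and let $p$ be a prime. Then $p$ divides $m_k(g)$ in each of the following cases.
\begin{enumerate}
\item[(a)] There is a binary matrix of size at most $k+2-p$ whose determinant is divisible by $p$ but not by $p^2$.
\item[(b)] One has $p\leq k+2-6\,t(k)$.
\end{enumerate}
\end{theorem}

This is proved in Subsection \ref{sub:main}. The smallest case not covered by \cite{ES} is that $5$ divides $N_9$. The interval left open by part (b) is asymptotically shorter than the average gap between primes, so it usually contains none. This gives a complete answer to the problem in almost all codimensions (see Subsection \ref{sub:density}).

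\begin{corollary}[The prime factors]\label{cor:density}
There is a set of positive integers $k$ of density one such that, for all $g>k$, the prime factors of $m_k(g)$ are exactly the primes $p\leq k$. In particular, for a set of $g$ of density one, a prime divides $N_g$ if and only if it is less than $g$.
\end{corollary}

Some dimensions do have to be excluded, since $3\nmid N_4$ and $5\nmid N_6$. We do not determine the set of exceptions, nor the exponents of the primes in $m_k(g)$.

In the last subsection we turn to Debarre's problem \cite{Debarre} of bounding the degree of a curve on a very general principally polarised abelian variety from below. The following doubles the exponent in the bound $e^{(1/2+o(1))g}$ of \cite{ES}.

\begin{corollary}[Degrees of curves]\label{cor:degree}
Every curve $C$ on a very general principally polarised abelian variety of dimension $g$ satisfies
$$\Theta\cdot C\ \geq\ gN_g\ \geq\ e^{(1-o(1))g}.$$
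\end{corollary}

We also determine the growth rate of the radical distance of complete graphs, an invariant introduced in \cite{EGFS}.

\bigskip
\noindent\textit{Attribution.} The passage from algebraic cycles to combinatorics is due to Engel, de Gaay Fortman and Schreieder, and we quote it as Theorem \ref{thm:EGFS}. The idea of verifying its hypothesis by test functions, and the use of elementary symmetric polynomials to build such functions, are due to Engel and Schreieder \cite{ES}. What is new here is the construction of test functions from binary matrices.

\section{Mumford degenerations and test systems}

In this section we recall the obstruction of \cite{EGFS}, and we isolate the data which are needed to apply it. We fix a prime $p$.

\subsection{Preliminaries on graphs}

Let $K=(V,E)$ be a complete graph on a finite, totally ordered set of vertices. Every edge is oriented from its smaller to its larger endpoint. We write $e_s$ for the basis vector of $\Z^E$ corresponding to $s\in E$. The coordinates of $x\in\Z^E$ are denoted by $x_s$, or by $x_{uv}$ if $s$ goes from $u$ to $v$.

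The \emph{coboundary} of a vertex $v$ is the vector $\delta_v\in\Z^E$ with entry $1$ on the edges ending at $v$, entry $-1$ on the edges starting at $v$, and entry $0$ elsewhere. One has $\sum_v\delta_v=0$. We write $\langle\varphi,x\rangle=\sum_s\varphi_sx_s$. The \emph{boundary} of $\varphi\in\Z^E$ is the vector $\partial\varphi\in\Z^V$ given by
$$(\partial\varphi)_v=\langle\varphi,\delta_v\rangle,$$
and $\varphi$ is a \emph{cycle} if $\partial\varphi=0$. The same terminology applies with coefficients in $\F_p$.

We will use two standard facts about a connected subgraph. An integer vector on its vertices with sum zero is the boundary of an integer vector on its edges. A cycle on it with coefficients in $\F_p$ lifts to an integral cycle on it.

\subsection{The obstruction of Engel--de Gaay Fortman--Schreieder}

Let $W=H^1(K,\F_p)$ be the quotient of $\F_p^E$ by the span of the coboundaries $\delta_v$.

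\begin{definition}
A \emph{solution modulo $p$} on $K$ is a family of functions $f_s\colon W\to\F_p$, indexed by $s\in E$, such that
\begin{equation}\label{eqn:solution}
\sum_{s\in E}\delta_v(s)\big(f_s(x-e_s)-f_s(x)\big)=0
\end{equation}
for all $v\in V$ and $x\in W$. It has \emph{constant profile $\lambda$} if $\sum_{x\in W}f_s(x)=\lambda$ for every $s\in E$. We say that $K$ is \emph{obstructed at $p$} if every solution with constant profile has $\lambda=0$.
\end{definition}

In the language of \cite{EGFS}, these are the $\F_p$-solutions of the graphic matroid of $K$ in its Albanese graph. For the translation into \eqref{eqn:solution}, see \cite[Definition 1.4 and Lemma 2.3]{ES}.

Suppose that $K$ has $g+1$ vertices. Mumford's construction gives a family of principally polarised abelian varieties of dimension $g$ over a product of punctured discs indexed by $E$, whose monodromy is prescribed by $K$. A curve on a very general fibre is obstructed as follows.

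\begin{theorem}[Engel--de Gaay Fortman--Schreieder]\label{thm:EGFS}
If the complete graph on $g+1$ vertices is obstructed at $p$, then every curve of class $m\theta_{g-1}$ on a very general fibre of this family satisfies $p\mid m$. Consequently, $p$ divides $N_g$.
\end{theorem}

The first assertion is \cite[Theorem 8.10]{EGFS} for the graphic matroid of $K$; it is restated in \cite[Theorem 1.8]{ES}. The second follows because the base of the family dominates the moduli space $\mathcal{A}_g$, see \cite[Section 2]{A6}.

\subsection{Test systems and their traces}

The test functions of \cite{ES} are defined on $W$. Ours will be defined on $\Z^E$, and will be periodic only up to constants.

\begin{definition}\label{defi:test}
A \emph{test system} on $K$ is a family of functions $h_v\colon\Z^E\to\F_p$, indexed by $v\in V$, with the following properties.
\begin{enumerate}
\item[(T1)] If $s$ is the edge joining $v$ and $v'$, then $h_v-h_{v'}$ does not depend on $x_s$.
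\item[(T2)] For all $u,v\in V$, the difference $M_{vu}=h_v(x+\delta_u)-h_v(x)$ does not depend on $x$.
\item[(T3)] For all $v\in V$ and $s\in E$, the difference $\eta_v(s)=h_v(x+pe_s)-h_v(x)$ does not depend on $x$.
\end{enumerate}
Its \emph{trace} is $\tr(h)=\sum_{v\in V}M_{vv}\in\F_p$.
\end{definition}

Vandermonde's identity shows that, for all integers $u$,
\begin{equation}\label{eqn:lucas}
\binom{u+p}{i}\equiv\binom{u}{i}\quad(0\leq i<p),\qquad\binom{u+p}{p}\equiv\binom{u}{p}+1\pmod p.
\end{equation}
This allows us to remove the constants in (T3).

\begin{lemma}\label{lem:periodic}
For every test system there is another one with the same constants $M_{vu}$, and with $\eta_v(s)=0$ for all $v$ and $s$.
\end{lemma}

\begin{proof}
For an integral cycle $\gamma$, consider the function
$$\beta_\gamma(x)=\binom{\langle\gamma,x\rangle}{p}\bmod p.$$
It is invariant under translation by the $\delta_u$, and it depends only on the coordinates in the support of $\gamma$. By \eqref{eqn:lucas}, it satisfies $\beta_\gamma(x+pe_s)=\beta_\gamma(x)+\gamma_s$.

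In any test system, $\eta_v\in\F_p^E$ is a cycle, since
$$\sum_s\delta_u(s)\eta_v(s)=h_v(x+p\delta_u)-h_v(x)=pM_{vu}=0.$$
Moreover, (T1) implies
\begin{equation}\label{eqn:eta}
\eta_v(s)=\eta_{v'}(s)\quad\text{if $s$ joins $v$ and $v'$.}
\end{equation}

Fix a vertex $o$, and let $E'$ be the set of edges not containing $o$. For $s\in E'$, let $\tau_s$ be the cycle on the triangle spanned by $s$ and $o$, with coefficient $1$ on $s$. These cycles form a basis of the cycle space, and $\eta_v=\sum_{s\in E'}\eta_v(s)\tau_s$. For $s\in E'$ put $\kappa_v(s)=\eta_v(s)$ if $v\neq o$, and let $\kappa_o(s)$ be the common value in \eqref{eqn:eta}. Then $v\mapsto\kappa_v(s)$ is constant on the three vertices of $\tau_s$. Hence the functions
$$h'_v=h_v-\sum_{s\in E'}\kappa_v(s)\beta_{\tau_s}$$
still satisfy (T1). They form a test system with the same $M_{vu}$, and with $\eta'_v=0$ for all $v\neq o$.

By \eqref{eqn:eta} for $h'$, the cycle $\eta'_o$ vanishes on all edges containing $o$. Lift it to an integral cycle $\gamma$ supported on $E'$, and replace $h'_o$ by $h'_o-\beta_\gamma$. This preserves (T1), because $\beta_\gamma$ does not depend on the edges containing $o$. The resulting test system has the required properties.
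\end{proof}

The last step of the next proof is the summation by parts of \cite[Proposition 2.8]{ES}.

\begin{proposition}\label{prop:criterion}
If $K$ carries a test system of nonzero trace, then $K$ is obstructed at $p$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:periodic}, we may assume that the functions $h_v$ factor through $\F_p^E$. Let $o$ be the smallest vertex, and put
$$\bar h_v(x)=h_v(x)-\sum_{u\neq o}M_{vu}\,x_{ou}.$$
This function is invariant under $\delta_u$ for $u\neq o$, and therefore also under $\delta_o=-\sum_{u\neq o}\delta_u$. Thus it descends to $W$.

For an edge $s$ from $v$ to $v'$, let $\mu_s$ be the change in $\bar h_{v'}-\bar h_v$ under $x\mapsto x+e_s$. By (T1), it is a constant. It equals $M_{ou}-M_{uu}$ if $s$ goes from $o$ to $u$, and it vanishes if $s$ does not contain $o$. Since $\sum_u\delta_u=0$, we have $\sum_{u\neq o}M_{ou}=-M_{oo}$. Therefore
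$$\sum_{s\in E}\mu_s=-\tr(h).$$

Now let $(f_s)$ be a solution with constant profile $\lambda$. Multiply \eqref{eqn:solution} by $\bar h_v(x)$ and sum over $v\in V$ and $x\in W$. After a shift of the summation variable we obtain
$$0=\sum_{s\in E}\sum_{x\in W}f_s(x)\sum_{v\in V}\delta_v(s)\big(\bar h_v(x+e_s)-\bar h_v(x)\big)=\sum_{s\in E}\mu_s\sum_{x\in W}f_s(x)=-\lambda\tr(h).$$
Hence $\lambda=0$.
\end{proof}

\section{A construction of test systems}

We now carry out Main Construction \ref{construction}. Throughout this section, $A$ is a binary matrix of size $\nu$ whose determinant is divisible by $p$ but not by $p^2$.

\subsection{Preliminaries on polar forms}

Let $P\in\Z_{(p)}[z]$ be a polynomial of degree at most $p-1$. There is a unique symmetric polynomial $P^\flat(z_1,\dots,z_{p-1})$ which has degree at most one in each variable and satisfies $P^\flat(z,\dots,z)=P(z)$. This is the classical \emph{polar form} of $P$ (see \cite{Ramshaw}). It is linear in $P$, and
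$$(z^i)^\flat=\binom{p-1}{i}^{-1}\sigma_i(z_1,\dots,z_{p-1}),$$
where $\sigma_i$ is the elementary symmetric polynomial. As $\binom{p-1}{i}$ is prime to $p$, the coefficients of $P^\flat$ lie in $\Z_{(p)}$. By uniqueness, the polar form of $P(z-a)$ is $P^\flat(\mathbf z-a\one)$, where $\mathbf z=(z_1,\dots,z_{p-1})$ and $\one=(1,\dots,1)$.

For $u\in\Z$ we apply this to
\begin{equation}\label{eqn:P}
P_u(z)=\binom{u+z}{p}-\binom{z}{p}=\sum_{i=0}^{p-1}\binom{u}{p-i}\binom{z}{i}.
\end{equation}
The second expression shows that $P_u$ lies in $\Z_{(p)}[z]$ and has degree at most $p-1$.

\begin{definition}
We define $G\colon\Z\times\Z^{p-1}\to\F_p$ by $G(u;\mathbf z)=P_u^\flat(\mathbf z)\bmod p$. For $1\leq j\leq p-1$, we let $G_j(u;\mathbf z)$ be the increase of $G(u;\mathbf z)$ when $z_j$ is increased by $1$.
\end{definition}

Both functions depend on $\mathbf z$ only modulo $p$. Since $G$ is affine in $z_j$, the slope $G_j$ does not depend on $z_j$.

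\begin{lemma}\label{lem:cocycle}
For all $u,a,d\in\Z$ and $\mathbf z\in\Z^{p-1}$ one has
\begin{align}
G(u+a-pd;\mathbf z-a\one)&=G(u;\mathbf z)+G(a;\mathbf z-a\one)-d,\label{eqn:G}\\
G_j(u+a-pd;\mathbf z-a\one)&=G_j(u;\mathbf z)+G_j(a;\mathbf z-a\one).\label{eqn:Gj}
\end{align}
In particular, $G(u+p;\mathbf z)=G(u;\mathbf z)+1$ and $G_j(u+p;\mathbf z)=G_j(u;\mathbf z)$.
\end{lemma}

\begin{proof}
The first expression in \eqref{eqn:P} gives
$$P_{u+a}(z-a)=P_u(z)+P_a(z-a).$$
The second one, together with \eqref{eqn:lucas}, gives $P_{u+p}\equiv P_u+1$ modulo $p\Z_{(p)}[z]$. Passing to polar forms, we obtain the assertions about $G$. Those about $G_j$ follow by taking differences in $z_j$.
\end{proof}

\subsection{The flows of a binary matrix}

We index the rows of $A$ by $r\in\{1,\dots,\nu\}$ and its columns by $\alpha\in\{1,\dots,\nu\}$.

\begin{lemma}\label{lem:smith}
There are an integral row vector $w$ and an integral column vector $c$ such that
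$$wA\equiv0\pmod p,\qquad Ac\equiv0\pmod p,\qquad wAc\not\equiv0\pmod{p^2}.$$
\end{lemma}

\begin{proof}
Write $A=UDU'$, with $U,U'\in\mathrm{GL}_\nu(\Z)$ and $D$ diagonal. Some diagonal entry $D_{ii}$ is divisible by $p$ but not by $p^2$. Let $w$ be the $i$-th row of $U^{-1}$, and let $c$ be the $i$-th column of $U'^{-1}$. Then $wA$ and $Ac$ are divisible by $D_{ii}$, and $wAc=D_{ii}$.
\end{proof}

We fix such $w$ and $c$, and write $(Ac)_r=pn_r$. We add one more index $\alpha=0$, with
$$A_{r0}=0,\qquad c_0=-(c_1+\dots+c_\nu).$$
Let $H=\{0,1,\dots,\nu\}$, and let $J$ be a set of $p-1$ further elements, which we use to index the variables $z_j$. We take for $K$ the complete graph on $V=J\sqcup H$. It has $p+\nu$ vertices. We order $V$ so that $J$ precedes $H$, and $H$ has its usual order.

The $r$-th row of $A$ is the indicator function of a nonempty subset $S_r\subset H\setminus\{0\}$. The sum of $c$ over $S_r$ is $pn_r$, and its sum over $H\setminus S_r$ is $-pn_r$. Choose a vector $d_r\in\Z^H$ with
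\begin{equation}\label{eqn:d}
\sum_{\alpha\in S_r}d_{r\alpha}=n_r,\qquad\sum_{\alpha\in H\setminus S_r}d_{r\alpha}=-n_r.
\end{equation}
Then $c-pd_r$ sums to zero on both $S_r$ and $H\setminus S_r$. Hence we can choose $\varphi_r\in\Z^E$ with
$$\partial\varphi_r=c-pd_r,$$
supported on the edges which have both ends in $S_r$ or both ends in $H\setminus S_r$. Here $c$ and $d_r$ are extended by zero to $J$.

We define linear forms on $\Z^E$ by
$$u_r(x)=\langle\varphi_r,x\rangle,\qquad z_j(x)=-\sum_{\alpha\in H}c_\alpha x_{j\alpha}\quad(j\in J),$$
and we put $\mathbf z(x)=(z_j(x))_{j\in J}$. Since $\sum_\alpha c_\alpha=0$, all of them vanish on $\delta_j$ for $j\in J$. For $\beta\in H$ we have
\begin{equation}\label{eqn:shift}
u_r(x+\delta_\beta)=u_r(x)+c_\beta-pd_{r\beta},\qquad\mathbf z(x+\delta_\beta)=\mathbf z(x)-c_\beta\one.
\end{equation}

\subsection{The test system}

\begin{definition}\label{defi:h}
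For $\alpha\in H$ and $j\in J$ we define functions $\Z^E\to\F_p$ by
\begin{align*}
h_\alpha(x)&=\sum_{r=1}^{\nu}w_rA_{r\alpha}\,G\big(u_r(x);\mathbf z(x)\big),\\
q_{\alpha j}(x)&=\sum_{r=1}^{\nu}w_rA_{r\alpha}\,G_j\big(u_r(x);\mathbf z(x)\big),\\
h_j(x)&=-\sum_{\alpha=1}^{\nu}c_\alpha\,(x_{j\alpha}-x_{0\alpha})\,q_{\alpha j}(x).
\end{align*}
\end{definition}

Note that $h_0=0$ and $q_{0j}=0$. We first record the properties of the auxiliary functions.

\begin{lemma}\label{lem:q}
The function $q_{\alpha j}$ does not depend on the coordinates of the edges containing $j$. It is invariant under translation by $p\Z^E$ and by every $\delta_v$. Furthermore, $\sum_{\alpha=1}^\nu c_\alpha q_{\alpha j}=0$.
\end{lemma}

\begin{proof}
Among our linear forms, only $z_j$ involves edges containing $j$, and $G_j$ does not depend on $z_j$. This proves the first assertion.

Invariance under $p\Z^E$ follows from the periodicity of $G_j$ in all its arguments. Invariance under $\delta_v$ is clear for $v\in J$. For $\beta\in H$, equations \eqref{eqn:Gj} and \eqref{eqn:shift} give
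$$q_{\alpha j}(x+\delta_\beta)-q_{\alpha j}(x)=\Big(\sum_rw_rA_{r\alpha}\Big)\,G_j\big(c_\beta;\mathbf z(x)-c_\beta\one\big),$$
which vanishes because $wA\equiv0$. Finally,
$$\sum_\alpha c_\alpha q_{\alpha j}=\sum_rw_r(Ac)_r\,G_j(u_r;\mathbf z)$$
vanishes because $Ac\equiv0$.
\end{proof}

\begin{proposition}\label{prop:test}
The functions $(h_v)_{v\in V}$ of Definition \ref{defi:h} form a test system. One has
\begin{equation}\label{eqn:M}
M_{\alpha\beta}=-\sum_{r=1}^\nu w_rA_{r\alpha}d_{r\beta}\qquad(\alpha,\beta\in H),
\end{equation}
and $M_{vu}=0$ if $u$ or $v$ lies in $J$.
\end{proposition}

\begin{proof}
We begin with (T1), for which there are three kinds of edges.

Let $s$ join $\alpha,\beta\in H$. Then
$$h_\alpha-h_\beta=\sum_rw_r(A_{r\alpha}-A_{r\beta})\,G(u_r;\mathbf z).$$
Only those $r$ contribute for which exactly one of $\alpha,\beta$ lies in $S_r$. For such $r$, the edge $s$ is not in the support of $\varphi_r$. Thus neither $u_r$ nor $\mathbf z$ depends on $x_s$.

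Let $s$ join $j\in J$ and $\alpha\in H$. Increasing $x_s$ by $1$ changes $z_j$ by $-c_\alpha$, and fixes the other linear forms. Hence $h_\alpha$ changes by $-c_\alpha q_{\alpha j}$. By the first assertion of Lemma \ref{lem:q}, the function $h_j$ changes by the same amount. For $\alpha=0$, both changes are zero.

If $s$ joins two elements of $J$, none of the functions depends on $x_s$. This proves (T1).

We turn to (T2). The function $h_\alpha$ is invariant under $\delta_j$ for $j\in J$. For $\beta\in H$, equations \eqref{eqn:G} and \eqref{eqn:shift} give
$$h_\alpha(x+\delta_\beta)-h_\alpha(x)=\Big(\sum_rw_rA_{r\alpha}\Big)\,G\big(c_\beta;\mathbf z(x)-c_\beta\one\big)-\sum_rw_rA_{r\alpha}d_{r\beta}.$$
The first term vanishes, and we obtain \eqref{eqn:M}.

Now consider $h_j$. For $1\leq\alpha\leq\nu$, translation by $\delta_v$ changes $x_{j\alpha}-x_{0\alpha}$ by $-1$ if $v=j$, by $1$ if $v=0$, and by $0$ otherwise. This amount is independent of $\alpha$. By Lemma \ref{lem:q}, the function $h_j$ therefore changes by a multiple of $\sum_\alpha c_\alpha q_{\alpha j}=0$.

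It remains to check (T3). By Lemma \ref{lem:cocycle}, translation by $pe_s$ changes $h_\alpha$ by the constant $\sum_rw_rA_{r\alpha}\varphi_r(s)$. By Lemma \ref{lem:q}, it does not change $h_j$.
\end{proof}

\subsection{A formula for the trace}

\begin{proposition}\label{prop:trace}
The trace of the test system of Definition \ref{defi:h} is
$$\tr(h)=-\frac{wAc}{p}\bmod p.$$
In particular, it is nonzero.
\end{proposition}

\begin{proof}
By \eqref{eqn:M} and \eqref{eqn:d},
$$\tr(h)=-\sum_rw_r\sum_{\alpha\in S_r}d_{r\alpha}=-\sum_rw_rn_r=-\frac{wAc}{p}.$$
This is nonzero modulo $p$ by Lemma \ref{lem:smith}.
\end{proof}

This completes Main Construction \ref{construction}.

\begin{corollary}\label{cor:obstructed}
The complete graph on $n$ vertices is obstructed at $p$ for every $n\geq p+\nu$.
\end{corollary}

\begin{proof}
Adding an identity block to $A$, we may assume that $n=p+\nu$. Now combine Propositions \ref{prop:criterion}, \ref{prop:test} and \ref{prop:trace}.
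\end{proof}

\begin{example}
The binary matrix of size $p+1$ with zeros exactly on the diagonal has determinant $\pm p$. It shows that the complete graph on $2p+1$ vertices is obstructed at $p$. This is the range of primes found in \cite{ES}.
\end{example}

\begin{example}
Let $A_{r\alpha}=1$ exactly if $\alpha-r\in\{-1,0,2,4,\dots\}$. Up to transposition, these are the Hessenberg matrices of \cite{Ching}. Their determinants satisfy $D_0=1$ and $D_\nu=D_{\nu-1}+D_{\nu-3}+D_{\nu-5}+\cdots$. In size five we have
$$\det\begin{pmatrix}1&0&1&0&1\\1&1&0&1&0\\0&1&1&0&1\\0&0&1&1&0\\0&0&0&1&1\end{pmatrix}=5.$$
The sizes $3,4,5,7$ give the determinants $2,3,5,13$. By Corollary \ref{cor:obstructed} and Theorem \ref{thm:EGFS},
$$2\mid N_4,\qquad3\mid N_6,\qquad5\mid N_9,\qquad13\mid N_{19}.$$
The first two statements are those of \cite{EGFS,A6}. For the primes $5$ and $13$, the result of \cite{ES} requires dimensions $10$ and $26$.
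\end{example}

\section{The prime factors of the index}

\subsection{Binary matrices with prescribed determinant}

It remains to find small binary matrices with determinant $\pm p$. Matrices of size $O(\log p)$ are provided by \cite{Shah}, but Corollary \ref{cor:density} requires size $o(\log p)$. We use Hadamard matrices for this, much as Alon--V\~{u} \cite{AV} use them to produce binary matrices with large inverses.

\begin{lemma}\label{lem:det}
Let $t\geq2$ be a power of two, and let $1\leq D<t^t$ be an integer. There is a binary matrix of size $6t$ with determinant $\pm D$.
\end{lemma}

\begin{proof}
Write $D=\sum_{i=0}^{t-1}a_it^i$ with $0\leq a_i<t$. Let $L$ be the tensor power of $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ of size $t$, with rows and columns indexed by $0,\dots,t-1$. Its entries are $\pm1$, and $L^2=tI$.

Consider the abelian group with the $3t$ generators $\xi_1,\dots,\xi_t$, $y_0,\dots,y_{t-1}$ and $y'_0,\dots,y'_{t-1}$, and with the $3t$ relations
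\begin{align*}
\xi_i&=\xi_{i+1}&&(1\leq i\leq t-1),\\
y'_i&=(Ly)_i&&(0\leq i\leq t-1),\\
y_{t-1}&=\xi_1+\dots+\xi_{a_{t-1}},\\
y_{i-1}&=(Ly')_i+\xi_1+\dots+\xi_{a_{i-1}}&&(1\leq i\leq t-1),\\
y_0&=0.
\end{align*}
The first two lines identify all $\xi_i$ with a single generator $\xi$, eliminate $y'$, and turn $(Ly')_i$ into $ty_i$. The next two lines then eliminate $y$, giving $y_i=\sum_{l\geq i}a_lt^{l-i}\xi$. The last relation becomes $D\xi=0$. The group is therefore cyclic of order $D$, and the matrix $B$ of the relations has determinant $\pm D$.

All entries of $B$ lie in $\{0,\pm1\}$, so $B=B^+-B^-$ with $B^\pm$ binary. Subtracting the second block column from the first, we see that
$$\det\begin{pmatrix}B^+&B^-\\I&I\end{pmatrix}=\det B.$$
The matrix on the left is binary of size $6t$.
\end{proof}

\begin{remark}
By Hadamard's inequality, a binary matrix of size $\nu$ has determinant at most $\nu^{\nu/2}$ in absolute value. Thus no choice of matrices in part (a) of Theorem \ref{main} improves the order of magnitude of the error term in part (b).
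\end{remark}

\subsection{Proof of the main theorem}\label{sub:main}

As in \cite{ES}, we reduce to curves by specialising to a product.

\begin{lemma}\label{lem:product}
For $1\leq k<g$, the integer $N_{k+1}$ divides $m_k(g)$.
\end{lemma}

\begin{proof}
By specialisation of cycles, $m_k(g)\theta_k$ is algebraic on every principally polarised abelian variety of dimension $g$. We apply this to $Y\times Y'$, where $Y$ is very general of dimension $k+1$. The class $\theta_k$ restricts on $Y\times\{0\}$ to the minimal curve class of $Y$. Hence $m_k(g)$ times the latter class is algebraic.
\end{proof}

We can now prove Theorem \ref{main}. In case (a), there is a matrix of size $\nu$ with $p+\nu\leq k+2$. By Corollary \ref{cor:obstructed}, the complete graph on $k+2$ vertices is obstructed at $p$. Theorem \ref{thm:EGFS} gives $p\mid N_{k+1}$, and Lemma \ref{lem:product} gives $p\mid m_k(g)$.

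In case (b), put $t=t(k)$. Then $p\leq k<t^t$, so Lemma \ref{lem:det} provides a binary matrix with determinant $\pm p$ and of size $6t\leq k+2-p$. We are therefore in case (a). $\blacksquare$

\subsection{Almost all codimensions}\label{sub:density}

Call $k$ \emph{exceptional} if there are a prime $p\leq k$ and an integer $g>k$ with $p\nmid m_k(g)$. Since $m_k(g)$ divides $k!$, the following estimate implies Corollary \ref{cor:density}.

\begin{proposition}
The number of exceptional $k\leq n$ is $O(n/\log\log n)$.
\end{proposition}

\begin{proof}
Let $k\leq n$ be exceptional. By Theorem \ref{main}(b), there is a prime $p$ with $p\leq k<p+6\,t(n)$. Each prime $p\leq n$ accounts for at most $6\,t(n)=O(\log n/\log\log n)$ values of $k$, and there are $O(n/\log n)$ such primes.
\end{proof}

\subsection{Degrees, isogenies and the radical distance}

By the prime number theorem, the product of the primes $p\leq k+2-6\,t(k)$ is $e^{(1+o(1))k}$. Theorem \ref{main} thus gives
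$$m_k(g)\geq e^{(1-o(1))k},$$
uniformly in $g>k$. A curve $C$ on a very general $(X,\Theta)$ has class $m\theta_{g-1}$, where $m$ is a positive multiple of $N_g$, and $\Theta\cdot C=gm$. This proves Corollary \ref{cor:degree}.

For $p=2$, the next statement is proved in \cite{EGFS} for all $g\geq4$.

\begin{corollary}
Let $X$ be a very general principally polarised abelian variety of dimension $g\geq2$, let $Y$ be any abelian variety, and let $f$ be an isogeny from $X\times Y$ to a product of Jacobians. Then every prime $p\leq g+1-6\,t(g-1)$ divides $\deg f$.
\end{corollary}

\begin{proof}
Let $D=\deg f$, and let $f'$ be the isogeny for which $f'\circ f$ is multiplication by $D$. View $\theta_{g-1}$ as a class in $H_2(X\times\{0\},\Z)$. The integral Hodge conjecture holds for one-cycles on products of Jacobians \cite{BdGF}, so $f_*\theta_{g-1}$ is algebraic. Pushing it forward by $f'$ and projecting to $X$, we find that $D^2\theta_{g-1}$ is algebraic. Hence $N_g$ divides $D^2$, and Theorem \ref{main} applies.
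\end{proof}

Finally, the \emph{radical distance} $d(K_n)$ of the complete graph on $n$ vertices is the product of the primes at which it is obstructed. The question of its size was raised in \cite[Section 8]{EGFS}, and \cite[Corollary 1.6]{ES} gives $\log d(K_n)\geq(1/2+o(1))n$. We can now determine the exponent.

\begin{corollary}
One has $\log d(K_n)=(1+o(1))n$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:det} and Corollary \ref{cor:obstructed}, every prime $p\leq n-6\,t(n)$ divides $d(K_n)$. By Theorem \ref{thm:EGFS}, every prime factor of $d(K_n)$ divides $N_{n-1}$, and is therefore at most $n-2$. As $d(K_n)$ is squarefree, the claim follows from the prime number theorem.
\end{proof}

\end{document}
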